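\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal arbitrage under measurable model uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best return relative to the market that can be guaranteed when the relative risk and covariance rates are only known to lie in given state-dependent sets. Fernholz and Karatzas solved this problem under strong hypotheses and conjectured that weaker ones suffice. Assuming only Borel measurability and the existence of admissible models, we show that the arbitrage function generates, through its approximate gradient, a Markovian investment rule that is optimal. The proof rests on a chain rule for measurable functions of It\^o processes. Under local boundedness and ellipticity, with no growth conditions, the arbitrage function is the infimum of the strong supersolutions of a Hamilton--Jacobi--Bellman equation. It is the smallest strong solution if the covariance sets are continuous, and the smallest classical solution if they are Dini continuous. The Dini condition is sharp. For closed convex sets the associated game has a saddle point, although no model need maximize the probability of containment.
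\end{abstract}

\section{Introduction}

Let $\X(t)=(X_1(t),\dots,X_n(t))'\in E:=(0,\infty)^n$ be the capitalizations of $n$ stocks. Their relative risk rate $\vartheta(t)$ and covariance rate $\alpha(t)$ may depend on the whole past. All that is known about them is
\[
(\vartheta(t),\alpha(t))\in\K(\X(t)),
\]
where $\K(z)\subset\R^n\times\mathbb S^n$ is given and $\mathbb S^n$ is the set of symmetric positive definite matrices. Let $\A(z)$ be the projection of $\K(z)$ on $\mathbb S^n$, and put $g(z):=z_1+\dots+z_n$. The \emph{arbitrage function} $\uu(T,x)$ is the least fraction of the initial market capitalization $g(x)$ that allows an investor to match the market at time $T$ in every model compatible with this information.

Fernholz and Karatzas (2011), henceforth [FK], showed under strong hypotheses that $\uu$ is the smallest positive classical supersolution of the Hamilton--Jacobi--Bellman (HJB) equation
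\begin{equation}\label{HJB}
\partial_\tau U=\widehat{\mathcal L}U:=\sup_{a\in\A(z)}\sum_{i,j}z_iz_ja_{ij}\Bigl(\frac12D^2_{ij}U+\frac{D_iU}{g(z)}\Bigr),\qquad U(0,\cdot)=1,
\end{equation}
that it solves this equation, and that it is optimal to invest the proportions
\begin{equation}\label{rule}
\pi_i(t,z)=z_iD_i\log\uu(T-t,z)+\frac{z_i}{g(z)},\qquad z=\X(t).
\end{equation}
In the remark after their Theorem 2 they conjectured that weaker assumptions should be enough. Which assumptions are really needed?

\emph{Answers.} Suppose only that $\K$ has a Borel graph and that some admissible model starts from each point. Then the rule \eqref{rule}, with $D$ read as the approximate gradient, is well defined and optimal (Theorem~\ref{T1}). This requires no growth, boundedness, convexity, uniform ellipticity or continuity of the sets, and no regularity of $\uu$.

The description by the HJB equation does need assumptions, but only local ones. For locally bounded families of compact convex sets, Theorem~\ref{T2} gives the following.
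\begin{itemize}
\item If $\A$ is locally uniformly elliptic, then $\uu$ is continuous and is the infimum of the nonnegative strong (Sobolev) supersolutions of \eqref{HJB}.
\item If $\A$ is continuous, then $\uu$ is itself a strong solution.
\item If $\A$ is locally Dini continuous, then $\uu$ is a classical solution.
\end{itemize}
Each statement fails without its hypothesis. The last one fails for every concave modulus of continuity that is not Dini.

Finally, $\uu$ is always the value of a game between the investor and nature, and this game has a saddle point when the sets are closed and convex (Theorem~\ref{T3}). On the other hand, Example~\ref{Ex3} shows that the maximizing model on which the verification argument of [FK] is built need not exist, even for smooth data. As in [FK], covariance matrices are nonsingular throughout; we do not treat singular ones.

\emph{Relation to extant work.} The problem for a single model is treated by Fernholz and Karatzas (2010) and Ruf (2013). Theorem 1 of [FK] identifies $\uu$ with the dual value $\Phi$ of \eqref{Phi} under growth, semicontinuity and ``shear'' conditions, and assumes that the value function is continuous. Their Theorem 2 starts from a Markovian model whose own arbitrage function is a classical solution of \eqref{HJB}. Y.~Wang (2015) proves viscosity properties for continuous $\widehat{\mathcal L}$. To conclude that $\uu$ is a viscosity solution, she assumes that $\Phi$ is continuous and agrees with the upper envelope of its Markovian counterpart. Our hypotheses concern neither the value function nor an optimal model.

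General superhedging dualities, with existence of optimal strategies, are due to Neufeld and Nutz (2013) and, allowing strict local martingale deflators, to Biagini, Bouchard, Kardaras and Nutz (2017). Section~\ref{sDP} follows their method, and the identity $\uu=\Phi$ is close to their results. Their strategies are abstract path-dependent processes. The new point of Theorem~\ref{T1} is that one explicit function of time and state is optimal for all initial configurations. Robust hedges have been identified with derivatives of the value when the value is continuously differentiable in space [Bouchard, Loeper and Tan (2022)] or concave [Bouchard and Tan (2021)]. Functions that turn one fixed diffusion into a semimartingale are studied by Chitashvili and Mania (1997) and Nam and Xu (2025).

Several techniques are borrowed. The use of a weak-type estimate together with positivity in Lemma~\ref{L1} comes from Allard (1986) and De Philippis and Rindler (2016). The description of a value as an infimum of supersolutions is in the spirit of Fleming and Vermes (1989). We obtain it from the cut-off equations of Krylov (2018) and the gluing method of Richberg (1968). Regularity under a Dini condition goes back to Kovats (1997) and Zou and Chen (2002); we include the short argument that we need. The coefficients of Example~\ref{Ex2} are of the type used by Gilbarg and Serrin (1956).

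\emph{Preview.} Section~\ref{sModel} describes the market. Section~\ref{sChain} proves the chain rule and can be read on its own. Sections~\ref{sDP} and~\ref{sOpt} construct the optimal rule and relate $\uu$ to a probability of containment. Section~\ref{sHJB} treats the HJB equation, and Section~\ref{sGame} the game.

\section{Equity market with Knightian uncertainty}\label{sModel}

Let $\X$ be the coordinate process on $\Omega=C([0,\infty);E)$, let $\{\F^\circ(t)\}$ be its raw filtration, and put $X:=g(\X)$. Given a law $\PP$, we write $\{\F(t)\}$ for the usual augmentation. For processes, ``a.e.'' refers to $dt\otimes d\PP$.

\subsection{Admissible systems}

An \emph{admissible system} started at $x\in E$ is a law $\PP$ on $\Omega$ under which $\X(0)=x$ and
\begin{equation}\label{SDE}
dX_i=X_i\sum_{\nu=1}^n\sigma_{i\nu}\,[dW_\nu+\vartheta_\nu\,dt],\qquad \sigma=\alpha^{1/2}.
\end{equation}
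Here $W$ is a Brownian motion, and $\vartheta,\alpha$ are predictable processes with
\begin{equation}\label{constr}
(\vartheta,\alpha)\in\K(\X)\ \text{ a.e.},\qquad \int_0^T(|\vartheta|^2+\Tr\alpha)\,dt<\infty\ \text{ a.s.\ for all }T.
\end{equation}
The collection of these laws is $\M(x)$.

\medskip\noindent\textbf{Standing assumption.} The set $\{(z,\theta,a):(\theta,a)\in\K(z)\}$ is Borel, and $\M(x)\neq\emptyset$ for every $x\in E$.
\medskip

Each admissible system has the deflator $L=\exp(-\int_0^\cdot\vartheta'dW-\frac12\int_0^\cdot|\vartheta|^2dt)$. We set
\begin{equation}\label{Phi}
J(T,\PP):=\EE^\PP[L(T)X(T)],\qquad V(T,x):=\sup_{\PP\in\M(x)}J(T,\PP),\qquad \Phi:=V/g .
\end{equation}

\subsection{Investment rules}

An \emph{investment rule} is an $\R^n$-valued process $\Pi$, progressively measurable for the raw filtration, such that $\int_0^T\Pi'\alpha\Pi\,dt<\infty$ a.s.\ for every $T$ and every admissible system. Its wealth $Z=Z^{v,\Pi}$ solves $dZ/Z=\sum_i\Pi_i\,dX_i/X_i$ with $Z(0)=v>0$. The arbitrage function is
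\begin{equation}\label{u}
\uu(T,x):=\inf\bigl\{r>0:\exists\,\Pi\text{ with }Z^{rg(x),\Pi}(T)\ge X(T)\ \ \PP\text{-a.s.\ for all }\PP\in\M(x)\bigr\}.
\end{equation}
The product $LZ^{v,\Pi}$ is a positive local martingale. Hence
\begin{equation}\label{weak}
Z^{v,\Pi}(T)\ge X(T)\ \ \PP\text{-a.s.}\quad\Longrightarrow\quad v\ge J(T,\PP).
\end{equation}
The market portfolio $\mu=\X/X$ has wealth proportional to $X$, so $0<\Phi\le\uu\le1$.

\begin{remark}\label{Rconv}
In [FK], the constraint and the integrability conditions are imposed along every continuous path. We impose them almost surely, as is natural for unbounded measurable data. Remark~\ref{Rpath} shows that the two conventions give the same $\uu$ in the setting of Section~\ref{sHJB}.
\end{remark}

\section{A chain rule for measurable functions}\label{sChain}

An \emph{It\^o process with drift $b$ and covariance rate $c$} is a continuous semimartingale with finite variation part $\int b\,dt$ and quadratic variation $\int c\,dt$. Let $\Gamma_s$ be the density of $n$-dimensional standard Brownian motion at time $s$. Put $\gamma(ds,dy):=\Gamma_s(y)\,ds\,dy$ on $(0,1)\times\R^n$, and $\|m-\gamma\|:=\sup_N|m(N)-\gamma(N)|$.

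\begin{lemma}\label{L1}
Let $\Xi$ be an It\^o process on $[0,1]$ for a filtration $\{\mathcal G(s)\}$, with $\Xi(0)=0$, drift $b$ and covariance rate $c$. Let $m$ be a regular version of $m(N)=\EE[\int_0^1\mathbf 1_N(s,\Xi(s))\,ds\mid\mathcal G(0)]$. Then, almost surely,
\[
\|m-\gamma\|\le C\delta^{1/(2n+2)},\qquad \delta:=\EE\Bigl[1\wedge\int_0^1(|b|+|c-I|)\,ds\Bigm|\mathcal G(0)\Bigr],
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
It suffices to prove the bound with unconditional expectations. The conditional bound follows by applying it under $\PP(\cdot\mid B)$, for all $B\in\mathcal G(0)$ contained in $\{\delta\le q\}$ with $q$ rational, to the sets $N$ of a countable generating algebra.

After the first time at which $\int_0^\cdot(|b|+|c-I|)\,ds$ reaches $1$, replace the increments of $\Xi$ by those of an independent Brownian motion. This changes the path with probability at most $\delta$. So we may assume $\EE\int_0^1(|b|+|c-I|)\,ds\le\delta$, and also $0<\delta\le1$.

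For $0<\eps<1$ put
\begin{gather*}
m_\eps(s,y)=\EE\,\Gamma_\eps(y-\Xi(s)),\qquad h_i(s,y)=\EE[b_i(s)\Gamma_\eps(y-\Xi(s))],\\
h_{ij}(s,y)=\EE[(c(s)-I)_{ij}\Gamma_\eps(y-\Xi(s))].
\end{gather*}
The functions $h_i,h_{ij}$ have norm at most $\delta$ in $L^1((0,1)\times\R^n)$. Write $\mathcal Hh(t,\cdot)=\int_0^t\Gamma_{t-s}*h(s,\cdot)\,ds$ and $\gamma_\eps(t,y)=\Gamma_{t+\eps}(y)$. It\^o's formula for $s\mapsto\Gamma_{t-s+\eps}(y-\Xi(s))$ gives
\[
m_\eps-\gamma_\eps=-\sum_iD_i\mathcal Hh_i+\frac12\sum_{i,j}D^2_{ij}\mathcal Hh_{ij}.
\]
The operator $D_i\mathcal H$ is bounded on $L^1$, since $\|D_i\Gamma_t\|_1\le Ct^{-1/2}$. The operator $D^2_{ij}\mathcal H$ is a parabolic Calder\'on--Zygmund operator, so $|\{|D^2_{ij}\mathcal Hh|>\lambda\}|\le C\|h\|_1/\lambda$ [Stein (1993), Chapter I, Section 5]. Hence the set $N=\{\gamma_\eps-m_\eps>\sqrt\delta\}$ has Lebesgue measure at most $C\sqrt\delta$. Since $m_\eps\ge0$,
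\[
\int(\gamma_\eps-m_\eps)^+\le\int\gamma_\eps\wedge\sqrt\delta+\int_N\gamma_\eps
\le\delta^{1/4}\int\gamma_\eps^{1/2}+|N|^{1/(n+1)}\|\gamma_\eps\|_{(n+1)/n}\le C\delta^{1/(2n+2)}.
\]
The constant does not depend on $\eps$, because $\int\Gamma_t^{1/2}dy=Ct^{n/4}$ and $\int\Gamma_t^{(n+1)/n}dy=Ct^{-1/2}$. Both $m_\eps$ and $\gamma_\eps$ are probability densities, so the left side is their total variation distance. This distance is lower semicontinuous under weak convergence, and we let $\eps\downarrow0$.
\end{proof}

A function $f(t,z)$ has \emph{approximate gradient} $Df(t,z)=\ell$ if, as $\eps\downarrow0$,
\[
\eps^{-1}\bigl(f(t,z+\eps y)-f(t,z)\bigr)\longrightarrow\ell'y\quad\text{in Lebesgue measure on }\{|y|<1\}.
\]
This is the usual notion, and it extends the ordinary gradient. By scaling, it is enough to check convergence along $\eps=2^{-k}$. If $f$ is Borel, the difference quotients are Borel maps into the Polish space $L^0$, so $Df$ and its domain are Borel. Changing $f$ on a Lebesgue null set changes $Df$ only on a null set.

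\begin{prop}[Chain rule]\label{P1}
Let $\X$ be an $E$-valued It\^o process on $[0,T]$ whose covariance rate $c$ is nonsingular a.e.
\begin{enumerate}
\item[(a)] If $N\subset(0,T)\times E$ is a Lebesgue null Borel set, then $(t,\X(t))\notin N$ a.e.
\item[(b)] Let $Y=Y(0)+\int_0^\cdot H'd\X-A$, where $H$ is predictable and $\X$-integrable, and $A$ is adapted, right-continuous and of finite variation. If $f$ is Borel and $f(t,\X(t))=Y(t)$ a.e., then $Df(t,\X(t))$ exists and equals $H(t)$ a.e.
\end{enumerate}
\end{prop}

Part (a) is also a known consequence of Krylov's estimates.

\begin{proof}
Let $b$ be the drift of $\X$. Apply Lebesgue's differentiation theorem pathwise to $c$, $cH$, $H'cH$, $|b|$, $|H'b|$ and the variation of $A$, and then use Fubini's theorem. For almost every fixed $t$ we find that, almost surely, $c(t)$ is nonsingular, $f(t,\X(t))=Y(t)$, and as $h\downarrow0$,
\begin{gather}
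\int_t^{t+h}\bigl[|c(s)-c(t)|+(H(s)-H(t))'c(s)(H(s)-H(t))\bigr]ds=o(h),\label{leb1}\\
\int_t^{t+h}(|b|+|H'b|)\,ds+\int_{(t,t+h]}|dA|=O(h).\label{leb2}
\end{gather}
For (a), take $f$, $Y$, $H$ and $A$ to be zero. Fix such a $t$. With $\eps=2^{-k}$ and $S=c(t)^{1/2}$, put
\[
\Xi_k(s)=\eps^{-1}S^{-1}\bigl(\X(t+\eps^2s)-\X(t)\bigr),\qquad 0\le s\le1 .
\]
This process has drift $\eps S^{-1}b(t+\eps^2s)$ and covariance rate $S^{-1}c(t+\eps^2s)S^{-1}$. Let $m_k$ be its occupation measure given $\F(t)$, as in Lemma~\ref{L1}. That lemma, \eqref{leb1}, \eqref{leb2} and conditional dominated convergence give
\begin{equation}\label{TV}
\|m_k-\gamma\|\to0\quad\text{a.s.}
\end{equation}

\emph{Step 1: proof of (a).} The rescaled copy of $N$ is $\gamma$-null. So the average of $s\mapsto\PP((s,\X(s))\in N)$ over $[t,t+\eps^2]$ is at most $\EE\|m_k-\gamma\|$, which tends to $0$. This holds for almost every $t$, so that function vanishes almost everywhere.

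\emph{Step 2: a forward expansion.} Consider
\[
R_k(s)=\eps^{-1}\bigl[Y(t+\eps^2s)-Y(t)-H(t)'(\X(t+\eps^2s)-\X(t))\bigr].
\]
Its finite variation part tends to $0$ uniformly a.s., by \eqref{leb2}. Its continuous local martingale part $M_k$ has $\langle M_k\rangle(1)\to0$ a.s., by \eqref{leb1}. Stopping and Doob's inequality give, for $\eta>0$,
\[
\PP\bigl(\sup|M_k|>\eta\mid\F(t)\bigr)\le\eta+\PP\bigl(\langle M_k\rangle(1)\ge\eta^3\mid\F(t)\bigr).
\]
Thus $\EE[1\wedge\sup|R_k|\mid\F(t)]\to0$ a.s.

Extend $f$ by zero and define the $\F(t)$-measurable random function
\[
e_k(s,y)=\eps^{-1}\bigl[f(t+\eps^2s,\X(t)+\eps y)-f(t,\X(t))\bigr]-H(t)'y .
\]
We have $R_k(s)=e_k(s,S\Xi_k(s))$ for almost every $s$. Therefore $\int1\wedge|e_k(s,Sy)|\,m_k(ds,dy)\to0$ a.s. By \eqref{TV}, the same holds with $\gamma$ in place of $m_k$. Since $\gamma$ has a positive density, the following is true a.e.\ at the point $(t,z)=(t,\X(t))$, with $\ell=H(t)$:
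\begin{equation}\label{fwd}
\eps^{-1}\bigl[f(t+\eps^2s,z+\eps y)-f(t,z)\bigr]\longrightarrow\ell'y\quad\text{in measure on }(0,1)\times\{|y|<1\}.
\end{equation}
Again, scaling shows that it makes no difference whether $\eps$ is restricted to be dyadic.

\emph{Step 3: passage to a fixed time.} Let $G$ be the Borel set of points at which \eqref{fwd} holds for some, necessarily unique, vector $\ell=\ell(t,z)$. By the theorems of Egorov and Lusin, $G$ is up to a null set a countable union of compact sets on which $\ell$ is continuous and the convergence in \eqref{fwd} is uniform.

Let $(t,z)$ and $(t,\bar z)$ lie in one such set, and put $\eps=|z-\bar z|$. The cylinders $(t,t+\eps^2)\times B_\eps(z)$ and $(t,t+\eps^2)\times B_\eps(\bar z)$ share a fixed fraction of their volume. So for given $\eta>0$ and all small $\eps$, they contain a common point at which both expansions hold with error at most $\eta\eps$. Subtracting the two expansions gives
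\[
|f(t,\bar z)-f(t,z)-\ell(t,z)'(\bar z-z)|\le\bigl(2\eta+|\ell(t,\bar z)-\ell(t,z)|\bigr)\eps .
\]
Hence $Df(t,z)=\ell(t,z)$ whenever $z$ is a density point of the $t$-section of the compact set. It follows that $Df=\ell$ at Lebesgue almost every point of $G$. By (a), the process spends no time in the exceptional set, so Step 2 proves (b).
\end{proof}

\section{Dynamic programming}\label{sDP}

The laws of It\^o processes form a Borel set, on which the drift and covariance rate have jointly Borel versions [Neufeld and Nutz (2014), Theorem 2.6]. These laws are stable under conditioning and concatenation, with the coefficients shifted and concatenated accordingly [Neufeld and Nutz (2017), Theorem 3.1 and Section 4]. Since $(\vartheta,\alpha)$ is a Borel function of the state and of these coefficients, we have the following.
\begin{enumerate}
\item[(M1)] The set $\{(x,\PP):\PP\in\M(x)\}$ is Borel, and $(\vartheta,\alpha)$ can be taken jointly Borel in $(\PP,t,\omega)$.
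\item[(M2)] If $\PP\in\M(x)$, the conditional law of $\X(s+\cdot)$ given $\F^\circ(s)$ belongs a.s.\ to $\M(\X(s))$. Its deflator is $L(s+\cdot)/L(s)$.
\item[(M3)] Suppose a law started at $x$ satisfies \eqref{SDE} and \eqref{constr} up to a bounded stopping time $\rho$. Continue it after $\rho$ with $\PP_{\X(\rho)}$, where $z\mapsto\PP_z\in\M(z)$ is universally measurable. The result belongs to $\M(x)$.
\end{enumerate}

\begin{lemma}\label{L2}
The function $V$ is universally measurable. For $\PP\in\M(x)$ and $s\le t\le T$,
\begin{equation}\label{DPP}
\EE^\PP\bigl[L(t)V(T-t,\X(t))\mid\F^\circ(s)\bigr]\le L(s)V(T-s,\X(s))\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\log L=-\int\eta'd\X+\frac12\int|\vartheta|^2dt$ with $\eta=\diag(\X)^{-1}\sigma^{-1}\vartheta$. Replace $\eta(t)$ by the Lipschitz process $k\int_{(t-1/k)^+}^t\eta\mathbf 1_{\{|\eta|\le m\}}ds$. Integration by parts turns the stochastic integral into a Borel function of $(T,\PP,\omega)$. It converges in probability to the original integral as $k\to\infty$ and then $m\to\infty$. So $\EE^\PP[N\wedge L(T)X(T)]$ is Borel in $(T,\PP)$ for each constant $N$, and therefore $J$ is Borel.

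By (M1) and Bertsekas and Shreve (1978), Propositions 7.47 and 7.50, $V$ is universally measurable. Moreover, for $\eps>0$ there is a universally measurable choice $\PP_z\in\M(z)$ with $J(T-t,\PP_z)\ge V(T-t,z)-\eps$. Continuing $\PP$ with these laws at time $t$ gives
\[
V(T,x)\ge\EE^\PP[L(t)V(T-t,\X(t))]-\eps .
\]
This proves \eqref{DPP} for $s=0$. The general case follows by applying this one to the conditional laws in (M2).
\end{proof}

We shall use the optional decomposition theorem in the form given by Karatzas and Kardaras (2015). Call a strictly positive local martingale $\widetilde L$ with $\widetilde L(0)=1$ a \emph{local martingale deflator} if each $\widetilde LX_i$ is a local martingale. Suppose that one exists, that $Y\ge0$ is adapted and c\`adl\`ag, and that $\widetilde LY$ is a local supermartingale for every such $\widetilde L$. Then
\begin{equation}\label{OD}
Y=Y(0)+\int_0^\cdot H'd\X-A,
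\end{equation}
with $H$ predictable and $\X$-integrable, and $A$ adapted, right-continuous, nondecreasing and null at $0$.

\begin{prop}\label{P2}
For $T>0$ and $\PP\in\M(x)$ there is a process $Y$ on $[0,T]$ of the form \eqref{OD} such that, almost surely,
\[
Y(0)\le V(T,x),\qquad Y(T)=X(T),\qquad \inf_{t\le T}Y(t)>0 .
\]
For all but countably many $t$, it satisfies $Y(t)=V(T-t,\X(t))$ a.s.
\end{prop}

\begin{proof}
For $t<T$, let $Y(t)$ be the upper limit of $V(T-q,\X(q))$ as $q\downarrow t$ through rationals, and put $Y(T)=X(T)$. This definition does not involve $\PP$. By \eqref{DPP} and the regularization theorem, $LY$ is a c\`adl\`ag supermartingale under every $\PP\in\M(x)$, and
\begin{equation}\label{mean}
\EE^\PP[L(t)Y(t)]\le\EE^\PP[L(t)V(T-t,\X(t))].
\end{equation}
Its terminal value is positive, so $\inf Y>0$.

Let $s\uparrow t$ through rationals in \eqref{DPP}. Since $\F^\circ(t-)=\F^\circ(t)$, we get $Y(t-)\ge V(T-t,\X(t))$ a.s. For all but countably many $t$ we have $Y(t-)=Y(t)$ a.s., and then \eqref{mean} forces $Y(t)=V(T-t,\X(t))$ a.s.

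If $B\in\F(0)$ has positive probability, then $\PP(\cdot\mid B)\in\M(x)$. Using \eqref{mean} at $t=0$ under these laws gives $Y(0)\le V(T,x)$ a.s.

It remains to obtain \eqref{OD}. Decompose the stochastic logarithm of a local martingale deflator $\widetilde L$ into an integral with respect to $W$ and an orthogonal part. Since $\sigma$ is nonsingular, the integrand must be $-\vartheta$. Hence $\widetilde L=LN$, with $N$ a strictly positive local martingale orthogonal to $W$. Let $\rho$ be a bounded stopping time that reduces $N$. Under the equivalent law $N(\rho)\cdot\PP$, the process $W$ is still a Brownian motion. This law is therefore admissible, with the same deflator $L$, and $LY$ is a supermartingale under it. Equivalently, $N(\cdot\wedge\rho)LY$ is a $\PP$-supermartingale. So $\widetilde LY$ is a local supermartingale, and the optional decomposition theorem applies.
\end{proof}

\section{Optimal arbitrage relative to the market}\label{sOpt}

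The integrand $H$ of Proposition~\ref{P2} could a priori depend on the model and on the whole path. The chain rule shows that it depends on neither.

\begin{thm}\label{T1}
Under the standing assumption alone, $\uu=\Phi$. For every $T>0$, the approximate gradient $D\uu(T-t,\X(t))$ exists a.e.\ on $[0,T]$ under every admissible system.

Let $\pi$ be any Borel function that agrees with \eqref{rule} at Lebesgue almost every point where this gradient exists, and that holds the market after time $T$. Then $\pi(t,\X(t))$ is an investment rule, and
\[
Z^{\uu(T,x)g(x),\,\pi}(T)\ge X(T)\quad\PP\text{-a.s.},\qquad\text{for all }x\in E\text{ and }\PP\in\M(x).
\]
In particular, the infimum in \eqref{u} is attained by one Markovian rule for all $x$.
\end{thm}

\begin{proof}
Let $f>0$ be a Borel function equal to $V(T-\cdot,\cdot)$ outside a Lebesgue null set. Define $\pi_i=z_iD_if/f$ where $Df$ exists, and $\pi_i=z_i/g(z)$ elsewhere.

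Fix $\PP\in\M(x)$, and take $Y,H,A$ from Proposition~\ref{P2}. By Proposition~\ref{P1}(a), we have $f(t,\X(t))=Y(t)$ a.e. By Proposition~\ref{P1}(b), $Df(t,\X(t))$ exists a.e., and
\[
\pi_i(t,\X(t))=X_i(t)H_i(t)/Y(t-)\quad\text{a.e.}
\]
Since $H$ is $\X$-integrable and $\inf Y>0$, we get $\int_0^T\pi'\alpha\pi\,dt<\infty$ a.s. As $\PP$ was arbitrary, $\pi$ is an investment rule.

Now \eqref{OD} reads $dY=Y(t-)\sum_i\pi_i\,dX_i/X_i-dA$. With $Z=Z^{V(T,x),\pi}$, the product rule gives $d(Y/Z)=-dA/Z$. Therefore
\[
X(T)/Z(T)=Y(T)/Z(T)\le Y(0)/V(T,x)\le1 .
\]
Thus $\uu\le\Phi$, and equality follows from \eqref{weak}. Since $V=g\uu$, the function $\pi$ agrees with \eqref{rule} almost everywhere on the set where the gradient exists. By Proposition~\ref{P1}, any other such version produces the same wealth.
\end{proof}

\subsection{Maximizing the probability of containment}

Choose smooth bounded domains $O_k\uparrow E$ with $\overline O_k\subset O_{k+1}$, and let $\rho_k$ be the exit time from $O_k$. We introduce two classes of models that depend on $\K$ only through $\A$.

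A \emph{driftless system} $R\in\mathfrak R_k(T,x)$ is a law started at $x$ under which \eqref{SDE} holds up to $T\wedge\rho_k$, with $\vartheta=0$ and $\alpha\in\A(\X)$. An \emph{auxiliary system} $\QQ$ is a weak solution of \eqref{SDE} started at $x$, with $\vartheta$ replaced by $\sigma\mu$ and $\alpha\in\A(\X)$, defined up to the time $\mathcal T=\lim_k\rho_k$ at which it leaves $E$. As in [FK], the maximal probability of containment is $Q(T,x):=\sup_\QQ\QQ(\mathcal T>T)$.

\begin{prop}\label{P3}
If $\K$ is locally bounded on $E$, then $\uu=\Phi=Q$ and
\begin{equation}\label{driftless}
V(T,x)=\sup_k\ \sup_{R\in\mathfrak R_k(T,x)}\EE^R[X(T);\rho_k>T].
\end{equation}
\end{prop}

\begin{proof}
All coefficients are bounded up to $\rho=T\wedge\rho_k$. Given $\PP\in\M(x)$, put $R=L(\rho)\cdot\PP$ and $\QQ=(X(\rho)/g(x))\cdot R$. By Girsanov's theorem, these laws have the driftless and the auxiliary dynamics up to $\rho$, and
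\begin{equation}\label{three}
\EE^\PP[L(T)X(T);\rho_k>T]=\EE^R[X(T);\rho_k>T]=g(x)\,\QQ(\rho_k>T).
\end{equation}
The laws $\QQ$ are consistent in $k$ and $T$. They extend to an auxiliary system on the path space with a cemetery state [F\"ollmer (1972); see also Section 7.1 of [FK]]. Letting $k\to\infty$ gives $\Phi\le Q$, and ``$\le$'' in \eqref{driftless}.

Conversely, start from a driftless or an auxiliary system. The Jankov--von Neumann theorem gives a universally measurable $\theta(z,a)$ with $(\theta(z,a),a)\in\K(z)$ for all $a\in\A(z)$. It agrees with a Borel function almost everywhere for the occupation measure of $(\X,\alpha)$. Put $\vartheta=\theta(\X,\alpha)$, which is bounded up to $\rho$, and reverse the changes of measure above. The resulting law satisfies \eqref{SDE} and \eqref{constr} up to $\rho$. By (M3), it extends to some $\PP\in\M(x)$ for which \eqref{three} holds. The left side of \eqref{three} is at most $V(T,x)$, which gives both reverse inequalities.
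\end{proof}

\section{The HJB equation}\label{sHJB}

\noindent\textbf{Assumption A.} The sets $\K(z)$ are compact and convex. On each compact subset of $E$ they are uniformly bounded, and the eigenvalues of the matrices in $\A(z)$ are bounded away from zero.
\medskip

Put $\mathcal C(z)=\{(z_iz_ja_{ij}):a\in\A(z)\}$ and $F(z,M)=\frac12\max_{c\in\mathcal C(z)}\Tr(cM)$. Because $\K$ has a Borel graph and compact values, $F$ is Borel and the maximizer can be chosen in a Borel way. We have $g\,\widehat{\mathcal L}U=F(z,D^2(gU))$, so for $v=gU$ equation \eqref{HJB} becomes
\begin{equation}\label{Pucci}
\partial_\tau v=F(z,D^2v),\qquad v(0,\cdot)=g .
\end{equation}

Let $\mathcal W$ be the class of \emph{strong supersolutions}: continuous functions $U\ge0$ on $[0,\infty)\times E$ that belong to $W^{1,2}_{n+1,\mathrm{loc}}((0,\infty)\times E)$ and satisfy $U(0,\cdot)\ge1$ and $\partial_\tau U\ge\widehat{\mathcal L}U$ almost everywhere. It contains the class $\mathcal U$ of positive classical supersolutions with $U(0,\cdot)=1$ considered in [FK].

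\subsection{Preparatory steps}

Fix any $p>n+2$, so that functions in $W^{1,2}_p$ have continuous spatial gradients. Call a Borel function $G(z,M)$ a \emph{Bellman operator} if it is convex in the symmetric matrix $M$, vanishes at $M=0$, and satisfies, for some $\lambda>0$,
\[
\lambda|\xi|^2\le G(z,M+\xi\xi')-G(z,M)\le\lambda^{-1}|\xi|^2 .
\]
Call it \emph{continuous} if $|G(z,M)-G(y,M)|\le\omega(|z-y|)|M|$ with $\omega(0+)=0$. We use the following known results.
\begin{enumerate}
\item[(P1)] For an It\^o process with bounded drift and bounded, uniformly positive definite covariance rate, $\EE\int_0^T|f(t,\X)|\,dt\le C\|f\|_{n+1}$. It\^o's formula holds for continuous functions in $W^{1,2}_{n+1}$. Stochastic equations with Borel coefficients of this kind have weak solutions [Krylov (1980), Chapter 2].
\item[(P2)] Strong solutions of uniformly parabolic equations $\partial_\tau w=\Tr(cD^2w)+f$ with measurable $c$ obey the Aleksandrov--Krylov maximum principle. For $f=0$ they obey the Krylov--Safonov Harnack inequality and interior H\"older estimate [Krylov (1987), Chapters 3 and 4].
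\item[(P3)] Let $G,G_0$ be Bellman operators near $\overline O_k$, with $G-G_0$ bounded and $G_0$ continuous and positively homogeneous. Then $\partial_\tau w=G(z,D^2w)$ has a solution in $W^{1,2}_p((0,T)\times O_k)$ with any given smooth data on the parabolic boundary [Dong, Krylov and Li (2013), Theorem 1.1].
\item[(P4)] For a continuous Bellman operator, the interior $W^{1,2}_p$ norms of a strong solution of $\partial_\tau w=G(z,D^2w)+f$ are at most $C(\|w\|_\infty+\|f\|_p)$. For $f=0$, locally uniform limits of strong solutions are strong solutions [L.~Wang (1992); Crandall, Kocan and \'Swi\k{e}ch (2000)].
\item[(P5)] For a Bellman operator independent of $z$, the equation $\partial_\tau h=G(D^2h)$ on the unit cylinder with continuous boundary data has a classical solution. Its $C^{1+\beta/2,2+\beta}$ norm on the half-size cylinder with the same top is at most $C\|h\|_\infty$, with $\beta>0$ and $C$ depending only on $n,\lambda$ [the Evans--Krylov theorem; Krylov (1987), L.~Wang (1992)].
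\end{enumerate}

\begin{lemma}\label{L3}
Under Assumption A, $V$ is continuous on $[0,\infty)\times E$. On each compact subset it is a uniform limit of functions $v\in W^{1,2}_p$, defined near that set, with $\partial_\tau v\ge F(z,D^2v)$ almost everywhere.
\end{lemma}

\begin{proof}
Choose a continuous $\lambda:E\to(0,1]$ such that $\mathcal C(z)\subset\mathcal B(z):=\{c:\lambda(z)I\le c\le\lambda(z)^{-1}I\}$. Put
\[
G_0(z,M)=\tfrac12\max_{c\in\mathcal B(z)}\Tr(cM),\qquad F_j=\max\{F,\,G_0-j\},\qquad j\in\mathbb N .
\]
Then $|F_j-G_0|\le j$. Take $\chi_k\in C_c^\infty(O_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $O_{k-1}$. By (P3), the equation $\partial_\tau w=F_j(z,D^2w)$ has a solution $w_{k,j}\in W^{1,2}_p((0,k)\times O_k)$ with boundary data $\chi_kg$. Fix $T<k$ and $x\in O_k$.

\emph{Lower bound.} Since $F_j\ge F$, It\^o's formula shows that $L(t)w_{k,j}(T-t,\X(t))$, stopped at $\rho_k$, is a supermartingale under every $\PP\in\M(x)$. Hence
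\begin{equation}\label{low}
w_{k,j}(T,x)\ge\EE^\PP[L(T)(\chi_kg)(\X(T));\rho_k>T]\ge0 .
\end{equation}
The middle term tends to $J(T,\PP)$ as $k\to\infty$.

\emph{Upper bound.} Let $N_j$ be the set where $F_j(z,D^2w_{k,j})>F(z,D^2w_{k,j})$. Choose a Borel maximizer $c_j(\tau,z)$, in $\mathcal B(z)$ on $N_j$ and in $\mathcal C(z)$ off $N_j$. Then $\partial_\tau w_{k,j}=\frac12\Tr(c_jD^2w_{k,j})-j\mathbf 1_{N_j}$. Let $c_*$ be a Borel selection of $\mathcal C$ on $O_{k+1}$, extended by $I$ to $\R^n$. Let $R_j$ be the law of a martingale in $\R^n$ started at $x$, with covariance rate $c_j(T-t,\X(t))$ before $\rho_k$ and $c_*(\X(t))$ afterwards. By (P1),
\[
w_{k,j}(T,x)=\EE^{R_j}[(\chi_kg)(\X(T));\rho_k>T]-j\,\EE^{R_j}\int_0^{T\wedge\rho_k}\mathbf 1_{N_j}(T-t,\X(t))\,dt .
\]
Thus $w_{k,j}\le g$. By \eqref{low}, the last expectation is at most $g(x)/j$.

The laws $R_j$ are tight. Under any limit point $R$, the process $\X$ is a martingale whose covariance rate obeys the same upper and lower bounds. For a symmetric $M$, put $f=F(\cdot,M)$ on $O_{k+1}$ and $f=\frac12\Tr M$ elsewhere. The process
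\[
\tfrac12\X(t)'M\X(t)-\int_0^tf(\X(s))\,ds
\]
is an $R_j$-supermartingale up to an error of order $1/j$ in $L^1$. The estimate in (P1) holds uniformly for $R_j$ and $R$. So we can approximate $f$ in $L^{n+1}$ by bounded continuous functions and pass to the limit, which shows that this process is an $R$-supermartingale.

Now let $M$ range over a countable dense set. Since $\mathcal C(z)$ is closed and convex, the covariance rate under $R$ lies a.e.\ in $\mathcal C(\X)$ while $\X\in O_{k+1}$. Hence $R$, stopped at $\rho_{k+1}$, is a driftless system. The paths that stay in $\overline O_k$ form a closed set, so \eqref{driftless} gives
\begin{equation}\label{up}
\limsup_{j\to\infty}w_{k,j}(T,x)\le V(T,x).
\end{equation}

\emph{Convergence.} Extend $w_{k,j}$ by $g$ for $\tau\le0$. It then solves its equation on $(-1,k)\times O_{k-1}$. Since $F_j(z,0)=0$, it solves a linear homogeneous equation whose local ellipticity constants do not depend on $j$ or $k$. By (P2), these functions are locally equicontinuous. Let $w_k$ be a subsequential limit as $j\to\infty$. By \eqref{low} and \eqref{up}, $w_k\to V$ pointwise, hence locally uniformly.
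\end{proof}

\subsection{The smallest supersolution}

Continuity of $\A$ refers to the Hausdorff distance. We call $\A$ \emph{locally Dini continuous} if on each compact set it has a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(r)r^{-1}dr<\infty$.

\begin{thm}\label{T2}
Let Assumption A hold.
\begin{enumerate}
\item[(i)] The function $\uu$ is continuous, and $\uu=\inf_{U\in\mathcal W}U$. More precisely, for each $\eps>0$ there is $U\in\mathcal W$ with $\uu\le U\le\uu+\eps(1+\tau)$ and with $DU$ continuous on $[0,\infty)\times E$.
\item[(ii)] If $\A$ is continuous, then $\uu\in W^{1,2}_{p,\mathrm{loc}}$ for every $p<\infty$, and $\uu$ solves \eqref{HJB} almost everywhere. It is the smallest element of $\mathcal W$, and the optimal rule \eqref{rule} is continuous on $[0,T]\times E$.
\item[(iii)] If $\A$ is locally Dini continuous, then $\uu$ is a classical solution of \eqref{HJB} and the smallest element of $\mathcal U$.
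\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $U\in\mathcal W$. By (P1) and localization, $L(t)X(t)U(T-t,\X(t))$ is a nonnegative local supermartingale on $[0,T)$ under every admissible system. Fatou's lemma gives $U\ge\Phi=\uu$.

For the converse we glue the supersolutions of Lemma~\ref{L3}. On $[0,\infty)\times E$ put $\psi=\tau+\sum_i(\log z_i)^2$, and for $l=0,1,\dots$ let
\[
S_l=\{|\psi-l|\le1\},\qquad \eta_l=(\psi-l)^2-\tfrac12 .
\]
The sets $S_l$ are compact. Choose $\delta_l>0$ so small that on $S_l$ we have $\delta_l\le\eps g$ and $\delta_l\,(F(z,D^2\eta_l)-\partial_\tau\eta_l)\le\eps g$. Take a supersolution $v_l$ with $|v_l-V|\le\delta_l/8$ on $S_l$. Since $F$ is sublinear and $D^2g=0$, the function
\[
V_l=v_l+\eps(1+\tau)g+\delta_l\eta_l
\]
is again a supersolution on $S_l$. Let $\zeta_l$ be independent random variables with smooth densities supported in $[-\delta_l/8,\delta_l/8]$, and define
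\[
v(\tau,z)=\EE\min\{V_l(\tau,z)+\zeta_l:\ (\tau,z)\in S_l\}.
\]

Write $B=V+\eps(1+\tau)g$. On $S_l$ we have $V_l+\zeta_l\ge B-3\delta_l/4\ge V$. Moreover, $V_l+\zeta_l\le B$ where $|\psi-l|\le1/2$, and $V_l+\zeta_l>B$ where $|\psi-l|\ge9/10$. Every point satisfies $|\psi-l|\le1/2$ for some $l$. So $V\le v\le B$, and the index $l$ never attains the minimum near $\{|\psi-l|=1\}$.

Locally, therefore, $v$ is a smooth, concave, nondecreasing function of at most two of the $V_l$. Let $m_l\ge0$ be its partial derivatives. Then $v$ is locally in $W^{1,2}_p$ up to $\tau=0$, and $D^2v\le\sum m_lD^2V_l$. Consequently,
\[
\partial_\tau v=\sum m_l\,\partial_\tau V_l\ge\sum m_lF(z,D^2V_l)\ge F(z,D^2v).
\]
The function $U=v/g$ has the required properties.

(ii) Now (P3) applies with $G=G_0=F$. Let $w_k$ be the solution on $(0,k)\times O_k$ with data $\chi_kg$. It satisfies \eqref{low}. A Borel maximizer in $\mathcal C(z)$ defines a driftless system, so It\^o's formula and \eqref{driftless} give $w_k\le V$. Thus $w_k\to V$ pointwise. Extend $w_k$ and $V$ by $g$ for $\tau\le0$, as before. By (P4), the $w_k$ are bounded in $W^{1,2}_{p,\mathrm{loc}}$ and converge locally uniformly. So $V$ is a strong solution of \eqref{Pucci} on $(-1,\infty)\times E$, and $DV$ is continuous. Together with (i), this proves (ii).

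(iii) It suffices to show that $D^2V$ has a continuous version; the equation then gives the same for $\partial_\tau V$. Let $(\tau_0,z_0)$ range over a compact set, and let $\omega$ be a Dini modulus for $F$ near that set. All constants below are uniform in $(\tau_0,z_0)$.

For small $r_0$, and $\kappa\le1/2$ to be chosen, put $r_k=\kappa^kr_0$, $\omega_k=\omega(r_k)$ and $\mathsf C_k=(\tau_0-r_k^2,\tau_0)\times B_{r_k}(z_0)$. Write $\|\cdot\|_k$ for the $L^p$ norm with respect to normalized Lebesgue measure on $\mathsf C_k$. We construct polynomials $q_k$ of parabolic degree at most two, with $q_0=0$ and $\partial_\tau q_k=F(z_0,D^2q_k)$. Set
\[
e_k=r_k^{-2}\sup_{\mathsf C_k}|V-q_k|,\qquad N_k=\|D^2V\|_k .
\]

Given $q_k$, let $G(M)=F(z_0,M+D^2q_k)-F(z_0,D^2q_k)$. The function $w=V-q_k$ solves $\partial_\tau w=G(D^2w)+f$ with $\|f\|_k\le\omega_kN_k$. Let $h$ solve $\partial_\tau h=G(D^2h)$ in $\mathsf C_k$ with the boundary values of $w$. By (P2), $|h|\le r_k^2e_k$ and $|w-h|\le Cr_k^2\omega_kN_k$. Let $q_{k+1}-q_k$ be the parabolic Taylor polynomial of degree two of $h$ at $(\tau_0,z_0)$. Then $\partial_\tau q_{k+1}=F(z_0,D^2q_{k+1})$. By (P5), the Taylor remainder is at most $C\kappa^{2+\beta}r_k^2e_k$ on $\mathsf C_{k+1}$.

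Fix $\kappa$ so that $C\kappa^\beta\le1/2$. Using (P4) for the last inequality, we obtain
\[
e_{k+1}\le\tfrac12e_k+C\omega_kN_k,\qquad |D^2q_{k+1}-D^2q_k|\le Ce_k,\qquad \|D^2V-D^2q_k\|_{k+1}\le C(e_k+\omega_kN_k).
\]
Summation gives $N_{k+1}\le C(e_0+\sum_{j\le k}\omega_jN_j)$. The Dini condition gives $\sum\omega_j<\infty$, so $(N_k)$ is bounded by the discrete Gronwall lemma. Then $(e_k)$ is dominated by a summable sequence independent of $(\tau_0,z_0)$. Hence the averages of $D^2V$ over $\mathsf C_k$ converge uniformly in $(\tau_0,z_0)$. These averages are continuous in $(\tau_0,z_0)$ and converge to $D^2V$ in $L^1_{\mathrm{loc}}$, which proves the claim.
\end{proof}

\begin{remark}\label{Rpath}
Under Assumption A, a Borel selection of $\K$ can be used to make \eqref{constr} hold along every path. The functions $U$ in (i) generate, as in \eqref{rule}, continuous rules, which satisfy the integrability condition along every path. By It\^o's formula and the comparison in the proof of Theorem~\ref{T1}, these rules match the market from the capital $g(x)U(T,x)$. So the conventions of Remark~\ref{Rconv} lead to the same $\uu$. In case (ii), the optimal rule is itself admissible in the pathwise sense. Also, a strong solution is then a viscosity solution [Crandall, Kocan and \'Swi\k{e}ch (2000)], so the hypotheses on $\Phi$ in Y.~Wang (2015) can be dropped.
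\end{remark}

\subsection{Examples}

The hypotheses of Theorem~\ref{T2} are needed even when each $\K(z)$ is a single point.

\begin{example}[Local ellipticity is needed in (i)]\label{Ex1}
Let $n=1$ and $\K(z)=\{(0,c(z)/z^2)\}$, where $c(1)=1$ and $c(z)=z^4\min\{1,|z-1|^{3/4}\}$ for $z\neq1$. The function $1/c$ is locally integrable, $\int_0^1z/c(z)\,dz=\infty$ and $\int_2^\infty z/c(z)\,dz<\infty$. Hence there is a unique admissible system from each point, and $X$ is a strict local martingale under it [Mijatovi\'c and Urusov (2012)]. So $\uu(T,1)<1$ for some $T$.

Suppose that $U\in\mathcal W$ has $U(T,1)<1$. Put $v=zU$, and choose $s\in(0,T)$ with $v(s,1)>v(T,1)$. Then $\bar v=\int_s^Tv\,d\tau$ has a locally square integrable second derivative. But near $z=1$, for some $\kappa>0$,
\[
\bar v''(z)\le2\,\frac{v(T,z)-v(s,z)}{c(z)}\le-\kappa|z-1|^{-3/4},
\]
which is a contradiction. Thus $\inf_{U\in\mathcal W}U(T,1)=1>\uu(T,1)$.
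\end{example}

\begin{example}[The Dini condition is sharp, and continuity is needed in (ii)]\label{Ex2}
Let $n=2$, and let $(r,\varphi)$ be the polar coordinates of $y=z-(1,1)'$. Put $c(z)=I+e(r)yy'/r^2$ for $y\ne0$, and $c=I$ at $y=0$. Let $\K(z)=\{(a^{1/2}(1,1)',a)\}$ with $a_{ij}=c_{ij}/(z_iz_j)$. We consider two choices of $e$:
\begin{enumerate}
\item[(a)] $e(r)=\min\{\omega(r),(\frac12-r)^+\}$, where $\omega$ is any concave modulus with $\int_0^1\omega(r)r^{-1}dr=\infty$. Then $\A$ locally has modulus $C\omega$.
\item[(b)] $e=5\cdot\mathbf 1_{(0,1/2)}$.
\end{enumerate}
Outside the disc $\{r\le1/2\}$, the coordinates move as independent three-dimensional Bessel processes. So admissible systems exist by (P1), and Assumption A holds. We claim that $\uu\notin C^{1,2}$ in case (a), and that $\uu$ is not a $W^{1,2}_{3,\mathrm{loc}}$ solution of \eqref{HJB} in case (b).

Suppose that $V$ is a strong solution of \eqref{Pucci}, and regard it as a function of $y\in(-1,\infty)^2$. Near $\partial E$, a driftless system is a Brownian motion. So \eqref{driftless} and the Cauchy--Schwarz inequality show that $V$ has zero boundary values for $\tau>0$.

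The equation is invariant under $y_i\mapsto-y_i$. Hence $V_1=V(y_1,y_2)-V(-y_1,y_2)$ solves it on $(0,1)\times(-1,\infty)$. This function has linear growth, initial value $2y_1>0$ and nonnegative lateral values. Its data are discontinuous only at $\tau=0$ on the lines $y_1=1$ and $y_2=-1$, which the driftless diffusion a.s.\ does not reach at a prescribed time. It\^o's formula therefore gives $V_1\ge0$, and Harnack's inequality gives $V_1>0$. The same holds with the coordinates exchanged.

It follows that $V_{12}=V_1(y_1,y_2)-V_1(y_1,-y_2)$ solves the equation on $(0,1)^2$, vanishes initially and on the axes, and is positive on the other two sides. The same argument gives $V_{12}>0$ for $\tau>0$. Consequently, for $\tau>0$ and $0<r<1$,
\[
f(\tau,r):=\int_0^{2\pi}V\sin2\varphi\,d\varphi=\int_0^{\pi/2}V_{12}\sin2\varphi\,d\varphi>0,
\]
and $f$ solves
\[
2\partial_\tau f=\Lambda f:=(1+e)f_{rr}+f_r/r-4f/r^2 .
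\]

Take $r_0\le1/4$, small enough in case (a) that $e=\omega$ on $(0,r_0]$. Put
\[
\phi(r)=r^2\exp\Bigl(\frac15\int_r^{r_0}\frac{\omega(s)}s\,ds\Bigr)\ \text{ in case (a)},\qquad \phi(r)=r^{4/3}\ \text{ in case (b)}.
\]
In both cases $\phi$ is increasing, $\phi(0+)=0$ and $\Lambda\phi\ge0$. Indeed, $\Lambda\phi=0$ in case (b). In case (a), concavity gives $r\omega'\le\omega$, whence
\[
r^2\Lambda\phi/\phi\ge(1+\omega)(2-\tfrac45\omega)-2-\tfrac15\omega=\omega-\tfrac45\omega^2\ge0 .
\]
The function $\underline f=\phi(r)(\tau-1-r_0^2+r^2)$ thus satisfies $\Lambda\underline f\ge4\phi\ge2\partial_\tau\underline f$ wherever it is positive. For small $\kappa>0$ we have $\kappa\underline f\le f$ on the parabolic boundary of $(1,2)\times(0,r_0)$. The maximum principle gives
\[
f(\tau,r)\ge\kappa\phi(r)/4\qquad\text{for }3/2\le\tau\le2,\ r\le r_0 .
\]

In case (a), $V(\tau,\cdot)\in C^2$ would give $f=O(r^2)$, whereas $\phi(r)/r^2\to\infty$. In case (b), Morrey's inequality gives $|f|\le Cr^{4/3}\|D^2V(\tau,\cdot)\|_{L^3(B_r)}=o(r^{4/3})$ for almost every $\tau$. Both are contradictions, and the claim follows.
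\end{example}

\section{A stochastic game}\label{sGame}

The investor chooses a rule $\Pi$, and nature chooses a system $\PP\in\M(x)$. The investor then pays
\[
\xi(\Pi,\PP):=\inf\{r>0:\ Z^{rg(x),\Pi}(T)\ge X(T)\ \ \PP\text{-a.s.}\}.
\]

\begin{thm}\label{T3}
Under the standing assumption,
\[
\uu(T,x)=\min_\Pi\sup_{\PP\in\M(x)}\xi(\Pi,\PP)=\sup_{\PP\in\M(x)}\inf_\Pi\xi(\Pi,\PP),
\]
and the minimum is attained by the rule $\pi$ of Theorem~\ref{T1}. If the sets $\K(z)$ are closed and convex, there is $\PP_o\in\M(x)$ such that $(\pi,\PP_o)$ is a saddle point.
\end{thm}

\begin{proof}
By \eqref{weak}, $\xi(\Pi,\PP)\ge J(T,\PP)/g(x)$, so the lower value is at least $\Phi(T,x)$. By Theorem~\ref{T1}, $\xi(\pi,\PP)\le\Phi(T,x)=\uu(T,x)$ for all $\PP$. This proves the first assertion.

Take $\PP_k\in\M(x)$ with $J(T,\PP_k)\to V(T,x)$, and put $\PP_o=\sum_{k\ge1}2^{-k}\PP_k$. Suppose that $\PP_o$ is admissible. Since $\PP_k\ll\PP_o$, every rule then satisfies $\xi(\Pi,\PP_o)\ge\sup_k\xi(\Pi,\PP_k)\ge\uu(T,x)$, which gives the saddle property. It remains to check admissibility.

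A countable mixture of semimartingale laws is a semimartingale law [Protter (2004), Theorem II.3]. Quadratic variation is preserved under absolutely continuous changes of measure. So $\X$ has under $\PP_o$ a nonsingular covariance rate $\alpha$, which also serves under every $\PP_k$. Its martingale part is $\int\diag(\X)\sigma\,dW$ for a $\PP_o$-Brownian motion $W$.

Let $N_k$ be the density process of $2^{-k}\PP_k$ with respect to $\PP_o$, and write $d\langle N_k,W\rangle=\psi_k\,dt$. Let $\vartheta_k$ be the relative risk under $\PP_k$. By Girsanov's theorem, the finite variation part of $\X$ under $\PP_o$ equals $\int\diag(\X)\sigma(\vartheta_k-\psi_k/N_k)\,dt$, $\PP_k$-a.s. Also, $\psi_k/N_k$ is locally square integrable $\PP_k$-a.s. This holds for every $k$, so \eqref{SDE} holds under $\PP_o$ with a locally square integrable $\vartheta$. Moreover,
\[
N_k\vartheta_k=N_k\vartheta+\psi_k\quad\text{a.e.\ under }\PP_o ,
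\]
both sides being zero where $N_k=0$.

The sums $\sum_{k\le m}N_k$ increase to $1$, so $\sum_{k\le m}\psi_k\to0$ in $L^2(dt\otimes d\PP_o)$. Along a subsequence, $\vartheta$ is therefore a.e.\ the limit of the convex combinations $\sum_{k\le m}N_k\vartheta_k/\sum_{k\le m}N_k$. We have $(\vartheta_k,\alpha)\in\K(\X)$ a.e.\ on $\{N_k>0\}$. Closedness and convexity now give $(\vartheta,\alpha)\in\K(\X)$ a.e.
\end{proof}

\subsection{A maximizing model need not exist}

In [FK], nature's optimal strategy is a system that attains the supremum in \eqref{Phi}. The mixture $\PP_o$ need not attain it, and in general no system does.

\begin{example}\label{Ex3}
Let $n=2$. Let $\K(z)$ be the segment of pairs $(\theta,a^\lambda)$, $0\le\lambda\le1$, where
\[
\theta_i=z_i^{-1/4},\qquad a^\lambda=\diag\bigl((1-\lambda)z_1^{-1/2}+\lambda(1+z_1)^{-1/2},\ (1+\lambda)z_2^{-1/2}\bigr).
\]
For $\lambda\equiv0$, equation \eqref{SDE} has locally Lipschitz coefficients of linear growth, and $\log X_i$ has nonnegative drift. So the solution stays in $E$. The standing assumption and the hypotheses of Theorem~\ref{T2}(iii) hold.

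Let $\Xi$ solve $d\Xi=\Xi^{3/4}dW$ from $y>0$, with absorption at $0$. It is a martingale, and $16\sqrt\Xi$ is a squared Bessel process of dimension $-2$. Its probability of survival up to time $\tau$ is
\[
h(\tau,y)=1-(1+s)e^{-s}<1,\qquad s=8\sqrt y/\tau .
\]
Differentiation gives $\partial_\tau h=\frac12y^{3/2}h_{yy}=-s^2e^{-s}/\tau<0$. We claim that $V$ equals $\overline V(\tau,z):=z_1h(\tau,z_2)+z_2$.

For an admissible system with control process $\lambda(\cdot)$, It\^o's formula and Fatou's lemma give
\begin{equation}\label{gap}
J(T,\PP)\le\overline V(T,x)-\frac12\,\EE^\PP\int_0^TL\,\lambda\,X_1X_2^{3/2}\,|h_{yy}(T-t,X_2)|\,dt .
\end{equation}
For the reverse bound, take the driftless system that uses $\lambda=0$ until the time $\rho$ at which $X_1$ reaches a level $\eta<x_1$, and $\lambda=1$ afterwards. Then $X_1$ never reaches $0$, and both coordinates are martingales if $X_2$ is absorbed at $0$. Up to $\rho$, they move as independent copies of $\Xi$. By \eqref{driftless},
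\[
V(T,x)\ge x_2+\EE[X_1(T);\rho>T]\,h(T,x_2)\ge x_2+(x_1-\eta)h(T,x_2).
\]
Letting $\eta\downarrow0$ proves the claim.

If $J(T,\PP)=V(T,x)$, then \eqref{gap} forces $\lambda=0$ a.e.\ on $[0,T]$. But in that case \eqref{three} gives
\[
J(T,\PP)=x_1h(T,x_2)+x_2h(T,x_1)<V(T,x).
\]
So the supremum in \eqref{Phi} is not attained for any $T>0$ and $x\in E$. Thus $\uu$ is a classical solution of \eqref{HJB} that no verification argument based on a maximizing model can produce.

Extend $\K$ to the boundary of the orthant by setting $\theta_i=a_{ii}=1$ when $z_i=0$. The family then satisfies the measurability, linear growth and upper semicontinuity conditions (2.9)--(2.11) of [FK]. The attainment assertion in their Proposition 1 therefore needs an additional hypothesis.
\end{example}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Allard, W. K. (1986). An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} \textbf{44} 1--28.

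Bertsekas, D. P. and Shreve, S. E. (1978). \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press.

Biagini, S., Bouchard, B., Kardaras, C. and Nutz, M. (2017). Robust fundamental theorem for continuous processes. \emph{Math. Finance} \textbf{27} 963--987.

Bouchard, B., Loeper, G. and Tan, X. (2022). A $C^{0,1}$-functional It\^o's formula and its applications in mathematical finance. \emph{Stochastic Process. Appl.} \textbf{148} 299--323.

Bouchard, B. and Tan, X. (2021). A quasi-sure optional decomposition and super-hedging result on the Skorokhod space. \emph{Finance Stoch.} \textbf{25} 505--528.

Chitashvili, R. and Mania, M. (1997). On functions transforming a Wiener process into a semimartingale. \emph{Probab. Theory Related Fields} \textbf{109} 57--76.

Crandall, M. G., Kocan, M. and \'Swi\k{e}ch, A. (2000). $L^p$-theory for fully nonlinear uniformly parabolic equations. \emph{Comm. Partial Differential Equations} \textbf{25} 1997--2053.

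De Philippis, G. and Rindler, F. (2016). On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} \textbf{184} 1017--1039.

Dong, H., Krylov, N. V. and Li, X. (2013). On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains. \emph{St. Petersburg Math. J.} \textbf{24} 39--69.

Fernholz, D. and Karatzas, I. (2010). On optimal arbitrage. \emph{Ann. Appl. Probab.} \textbf{20} 1179--1204.

Fernholz, D. and Karatzas, I. (2011). Optimal arbitrage under model uncertainty. \emph{Ann. Appl. Probab.} \textbf{21} 2191--2225.

Fleming, W. H. and Vermes, D. (1989). Convex duality approach to the optimal control of diffusions. \emph{SIAM J. Control Optim.} \textbf{27} 1136--1155.

F\"ollmer, H. (1972). The exit measure of a supermartingale. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{21} 154--166.

Gilbarg, D. and Serrin, J. (1956). On isolated singularities of solutions of second order elliptic differential equations. \emph{J. Analyse Math.} \textbf{4} 309--340.

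Karatzas, I. and Kardaras, C. (2015). Optional decomposition for continuous semimartingales under arbitrary filtrations. \emph{Electron. Commun. Probab.} \textbf{20}, no. 59.

Kovats, J. (1997). Fully nonlinear elliptic equations and the Dini condition. \emph{Comm. Partial Differential Equations} \textbf{22} 1911--1927.

Krylov, N. V. (1980). \emph{Controlled Diffusion Processes}. Springer.

Krylov, N. V. (1987). \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}. Reidel.

Krylov, N. V. (2018). \emph{Sobolev and Viscosity Solutions for Fully Nonlinear Elliptic and Parabolic Equations}. Amer. Math. Soc.

Mijatovi\'c, A. and Urusov, M. (2012). On the martingale property of certain local martingales. \emph{Probab. Theory Related Fields} \textbf{152} 1--30.

Nam, K. and Xu, Y. (2025). No arbitrage assumption implies the differentiability of derivative pricing function. arXiv:2506.22213.

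Neufeld, A. and Nutz, M. (2013). Superreplication under volatility uncertainty for measurable claims. \emph{Electron. J. Probab.} \textbf{18}, no. 48.

Neufeld, A. and Nutz, M. (2014). Measurability of semimartingale characteristics with respect to the probability law. \emph{Stochastic Process. Appl.} \textbf{124} 3819--3845.

Neufeld, A. and Nutz, M. (2017). Nonlinear L\'evy processes and their characteristics. \emph{Trans. Amer. Math. Soc.} \textbf{369} 69--95.

Protter, P. E. (2004). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer.

Richberg, R. (1968). Stetige streng pseudokonvexe Funktionen. \emph{Math. Ann.} \textbf{175} 257--286.

Ruf, J. (2013). Hedging under arbitrage. \emph{Math. Finance} \textbf{23} 297--317.

Stein, E. M. (1993). \emph{Harmonic Analysis}. Princeton Univ. Press.

Wang, L. (1992). On the regularity theory of fully nonlinear parabolic equations, I and II. \emph{Comm. Pure Appl. Math.} \textbf{45} 27--76 and 141--178.

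Wang, Y. (2015). Viscosity characterization of the arbitrage function under model uncertainty. arXiv:1502.00041.

Zou, X. and Chen, Y. (2002). Fully nonlinear parabolic equations and the Dini condition. \emph{Acta Math. Sin. (Engl. Ser.)} \textbf{18} 473--480.

\endgroup
\end{document}
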